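# Soft Photon and Graviton Theorems in a Heat Bath Beyond the Eikonal Order

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the temperature dependence of the soft photon and graviton factors through subleading order, for massive scatterers of any spin in blackbody radiation. The tree-level thermal terms proposed earlier vanish. The actual correction is an angular integral of a Weinberg factor, a low-energy Compton amplitude and a digamma function of $\omega/T$, and it is independent of spin and statistics. In QED it is exact to all orders in the coupling. In Einstein–Maxwell theory it gives the complete one-loop thermal correction. For $\omega\ll T$ it cancels the quantum logarithm of Sahoo and Sen and shifts the residue of the Weinberg pole by a term linear in $T$. We derive the corresponding memory and Ward identity, and show that the correction drops out of the mean radiated field.

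## 1 Introduction

An amplitude with a photon or graviton of small energy $\omega$ has a pole whose residue is fixed by the charges and momenta of the hard particles [1]. At tree level the next order is also known [2, 3], for any number of soft quanta [4, 5]. In four dimensions loops add a term proportional to $\ln\omega$, which has a classical part and a quantum part [6, 7]. In massive QED the soft loop correction at this order is one-loop exact [8]. The leading theorems are equivalent to Ward identities of asymptotic symmetries and to the memory effects [9, 10].

Less is known in a heat bath. At eikonal order, thermal photons exponentiate and their infrared divergences cancel in inclusive rates [11, 12]. Ai, Ellis and Pradler extended this to graviton backgrounds [13]. Soft radiation and memory in material media have recently been studied with phenomenological and effective descriptions [14, 15].

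Solanki and Bhattacharjee [16] asked whether the soft factor itself depends on the temperature. They inserted thermofield propagators into the tree diagrams and obtained terms that distinguish bosonic from fermionic scatterers. They left the loop corrections open, and remarked that these might conflict with the soft limit.

Here we compute the loop corrections. We take $\omega$ and $T$ small compared with the masses and keep the full dependence on $\omega/T$. The main result is eq. (2.11), with the kernels (2.13) and (2.16). It has three consequences.

1. The thermal correction is universal. The dependence on spin and statistics reported in [16] is absent.
2. The soft limit does not commute with the removal of the infrared cutoff. When the cutoff is removed first, the leading pole receives a correction linear in $T$.
3. The quantum logarithm of [6] is absent for $\omega\ll T$. This cancellation also checks all four photon and graviton kernels against an independent calculation.

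Our method combines the forward-scattering representation of thermal loops [17] with the multiple soft theorem [4, 5]. The all-orders argument in QED follows the zero-temperature reasoning of [8, 18].

Section 2 derives the soft theorems. Section 3 treats the memory effects, and section 4 the Ward identity. Section 5 summarizes the results and their limitations.

## 2 Soft Theorems at Finite Temperatures

### 2.1 Thermal Average of the Soft Expansion

We use the signature $(-+++)$ and work in the rest frame of the bath. The hard particles have masses $m_j>0$, charges $Q_j$, momenta $p_j$ and arbitrary spins. Let $\eta_j=+1$ for outgoing and $\eta_j=-1$ for incoming particles, and put $P_j=\eta_jp_j$, $q_j=\eta_jQ_j$. The photon and the graviton are the only massless fields, and $\kappa^2=8\pi G$.

The emitted quantum has momentum $k=\omega\hat k$, with $\hat k^0=1$, and a helicity vector $\varepsilon$ obeying $\varepsilon\cdot k=\varepsilon^2=0$ and $\varepsilon\cdot\varepsilon^*=1$. A graviton has polarization $\varepsilon_\mu\varepsilon_\nu$. A bath quantum has momentum $l=\ell\hat l$ and a purely spatial helicity vector $e$. Its absorption is described by $(-l,e^*)$. We write

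$$
S^{(0)}_\gamma(k,\varepsilon)=\sum_j q_j\frac{P_j\cdot\varepsilon}{P_j\cdot k},\qquad
S^{(0)}_g(k,\varepsilon)=\kappa\sum_j\frac{(P_j\cdot\varepsilon)^2}{P_j\cdot k},
\tag{2.1}
$$

$$
\varepsilon_j=\varepsilon-k\,\frac{P_j\cdot\varepsilon}{P_j\cdot k},\qquad
e_j=e-l\,\frac{P_j\cdot e}{P_j\cdot l}.
\tag{2.2}
$$

The thermal terms of [16] are proportional to $\delta(p_j\cdot k)$. Since $|p_j\cdot k|\ge|\omega|(p_j^0-|\mathbf p_j|)>0$, they vanish for every $\omega\ne0$, and hence in the soft limit. The difference between eqs. (3.34) and (3.35) of that paper disappears when the Feynman $i\epsilon$ is sent to zero at fixed $\omega$. The thermal parts of massive propagators are in any case of order $e^{-m/T}$, and we drop them.

Let $\mathsf S$ be the S-matrix taken between the hard states. It is still an operator on the soft quanta. Let $\rho$ be their thermal state, with occupation $n(\ell)=(e^{\ell/T}-1)^{-1}$. The amplitudes without and with a soft quantum are

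$$
\mathcal M_0=\mathrm{Tr}(\rho\,\mathsf S),\qquad
\mathcal M_1(k)=\mathrm{Tr}\big(\rho\,[a(k),\mathsf S]\big).
\tag{2.3}
$$

These are the amputated thermofield amplitudes with non-tilde external legs. The thermal annihilation operator used in [16] gives $\sqrt{1+n(\omega)}\,\mathcal M_1$.

We use three regulators:

- Modes with $\ell<\lambda$ are left empty.
- When gravity is present, angles below $\theta_0$ between two soft quanta are cut out.
- The momentum delta function in the covariance of the bath is smoothed. This regulates the forward singularity associated with the thermal mass shift. That singularity will occur only inside $\mathcal M_0$, so the smoothing can be removed from the soft factor.

We scale $\omega$, $T$ and $\lambda$ with a common small parameter $\delta$, at hard momenta where the hard amplitude is smooth. Thus $S^{(0)}\sim\delta^{-1}$, and we want the term of order $\delta^0$. All our statements concern the coefficients of this expansion.

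Write $\mathsf S$ in normal order as $:\!\mathcal S[\varphi]\!:$, where $\varphi(l,e)$ stands for a creation operator if $l^0>0$ and for an annihilation operator if $l^0<0$. The Taylor coefficients of $\mathcal S$ are the zero-temperature amplitudes. In sections 2.2 and 2.3 we show that, up to relative order $\delta^2$,

$$
\begin{gathered}
\mathcal S[\varphi]=e^{F_0}(1+F_1+F_2)M_0,\\
F_0=\int\! Dl\,S^{(0)}\varphi,\qquad F_1=\int\! Dl\,S^{(1)}\varphi,\qquad
F_2=\frac12\int\! Dl\,Dl'\,C(l,l')\,\varphi(l)\varphi(l').
\end{gathered}
\tag{2.4}
$$

Here $Dl=d^3l/((2\pi)^32|\mathbf l|)$, summed over both signs of the energy, helicities and species. $M_0$ is the hard amplitude, including its momentum delta function. The zero-temperature subleading factor $S^{(1)}$ acts on $M_0$ only. The kernel has the form

$$
C(k,l)=-\sum_j\frac{\mathcal T_j}{P_j\cdot(k+l)-i0}
+\kappa_l\frac{(e\cdot k)^2}{k\cdot l}S^{(0)}(k,\varepsilon)
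+\kappa_k\frac{(\varepsilon\cdot l)^2}{k\cdot l}S^{(0)}(l,e).
\tag{2.5}
$$

The coefficient $\kappa_l$ equals $\kappa$ if $l$ is a graviton and zero otherwise, and likewise for $\kappa_k$. Each $\mathcal T_j$ is unchanged when $k$ or $l$ is multiplied by a nonzero real number.

We now take the thermal average of (2.4). The commutator with $a(k)$ acts as a derivative with respect to $\varphi(k)$, so its symbol is

$$
e^{F_0}\Big[S^{(0)}(k)(1+F_1+F_2)+S^{(1)}(k)+\int\! Dl\,C(k,l)\varphi(l)\Big]M_0 .
\tag{2.6}
$$

By Wick's theorem, the trace of a normal-ordered operator is a Gaussian average over $\varphi$ with covariance $n$. For any functional $R$,

$$
\langle e^{F_0}R[\varphi]\rangle=e^{K}\langle R[\varphi+\chi]\rangle,\qquad
K=\tfrac12\langle F_0^2\rangle,\qquad \chi(l,e)=n(\ell)\,S^{(0)}(-l,e^*).
$$

The first term of (2.6) reproduces $S^{(0)}\mathcal M_0$. The other two are at most linear in $\varphi$. Using $S^{(0)}(-l)=-S^{(0)}(l)$ and the symmetry of the helicity sum under $e\leftrightarrow e^*$, we find

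$$
\begin{gathered}
\mathcal M_1=S^{(0)}\mathcal M_0+e^K\big(S^{(1)}+I\big)M_0,\\
I=\int_{\hat l}S^{(0)}(\hat l,e^*)\int_\lambda^\infty\! d\ell\;n(\ell)\,\big[C(k,-l)-C(k,l)\big],
\end{gathered}
\tag{2.7}
$$

where

$$
\int_{\hat l}\equiv\frac1{16\pi^3}\sum_{\text{species}}\sum_e\int d\Omega_{\hat l}.
$$

No expansion in the number of bath quanta has been made.

The last term of (2.5) is even in $l$ and cancels in $I$. The middle term is odd and contributes $K'S^{(0)}(k)$. Explicitly,

$$
\begin{gathered}
K=-2\Gamma\int_\lambda^\infty\frac{d\ell}{\ell}\,n,\qquad
K'=-2\Gamma'\int_\lambda^\infty\frac{d\ell}{\ell}\,n,\\
\Gamma=\frac12\int_{\hat l}|S^{(0)}(\hat l,e)|^2,\qquad
\Gamma'=\int_{\hat l}\kappa_l\,S^{(0)}(\hat l,e^*)\frac{(e\cdot k)^2}{k\cdot\hat l}.
\end{gathered}
\tag{2.8}
$$

$K$ is the known thermal eikonal exponent [11–13]. $K'$ is its first-order change when the emitted quantum is counted as one more gravitating leg. We remove from each amplitude its own exponent, and define

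$$
H_0=e^{-K}\mathcal M_0,\qquad H_1=e^{-K-K'}\mathcal M_1 .
$$

For the first term of (2.5), put $x_j=(p_j\cdot\hat k)/(p_j\cdot\hat l)>0$ and $\nu_j=x_j\omega+i\eta_j0$. Then

$$
\frac1{P_j\cdot(k+l)-i0}-\frac1{P_j\cdot(k-l)-i0}=-\frac1{P_j\cdot\hat l}\,\frac{2\ell}{\nu_j^2-\ell^2}.
\tag{2.9}
$$

Since $\mathcal T_j$ does not depend on $\ell$, the radial integral factorizes, and it converges as $\lambda\to0$. Binet's formula for the digamma function $\psi$ [19] gives

$$
\int_0^\infty\! d\ell\,\frac{2\ell\,n(\ell)}{\nu_j^2-\ell^2}=\mathcal B(z_j),\qquad
\mathcal B(z)=\psi(z)+\frac1{2z}-\ln z,\qquad z_j=-\frac{i\eta_j\nu_j}{2\pi T}.
\tag{2.10}
$$

We arrive at the thermal soft theorem:

$$
\boxed{\;
\begin{gathered}
H_1(k)=\big[S^{(0)}+S^{(1)}+\Delta\big]H_0+O(\delta),\\[2pt]
\Delta(k)=-\int_{\hat l}S^{(0)}(\hat l,e^*)\sum_j\frac{\mathcal T_j}{P_j\cdot\hat l}\;\mathcal B(z_j).
\end{gathered}\;}
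\tag{2.11}
$$

The derivation holds for either sign of $\omega$, so it also covers absorption. Further derivatives of (2.4) show that the theorem for any number of soft quanta is modified only by $S^{(1)}\to S^{(1)}+\Delta$. It remains to establish (2.4) and (2.5) and to find $\mathcal T_j$.

### 2.2 Soft Photon Theorem

Set $G=0$. Modes with momenta of the order of the masses do not feel the bath, so they can be integrated out at zero temperature to all orders in the coupling. The result is the heavy-particle effective theory used in [8]. Through relative order $\delta$ it has the following content:

- The photon action is the Maxwell action, with the physical charges.
- Each hard leg has a kinetic term fixed by Lorentz invariance [20], and a dipole term linear in the field strength.
- The hard vertex is local and contains at most one covariant derivative.

Place leg $j$ in a soft background $\mathcal A$, which need not be on shell, and write its wave function as $\exp(-iP_j\cdot x+i\Theta)$. With $\Pi=\partial\Theta+q_j\mathcal A$, the wave equation at this order is

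$$
2P_j\cdot\Pi=\Pi^2-i\,\partial\cdot\Pi+(\text{dipole term}).
\tag{2.12}
$$

The right side is smaller than the individual terms on the left by one power of $\delta$.

At leading order $P_j\cdot\Pi_0=0$, so $\Theta_0$ is linear in $\mathcal A$. For $\mathcal A=\varepsilon e^{-ik\cdot x}$ one finds

$$
i\Theta_0=q_j\frac{P_j\cdot\varepsilon}{P_j\cdot k-i0}\,e^{-ik\cdot x},\qquad
\Pi_0=q_j\,\varepsilon_j\,e^{-ik\cdot x}.
$$

The $i0$ expresses that the leg is free at infinity. Summing over legs gives $F_0$.

At the next order, $2P_j\cdot\partial\Theta_1$ equals the right side of (2.12) evaluated on $\Pi_0$. Only $\Pi_0^2$ is nonlinear in $\mathcal A$. For two waves it contributes

$$
i\Theta_1\supset-\frac{q_j^2\,\varepsilon_j\cdot e_j}{P_j\cdot(k+l)-i0}\;e^{-i(k+l)\cdot x}.
$$

The remaining terms of $\Theta_1$, and the derivative in the hard vertex, are linear in $\mathcal A$ and make up $F_1$. All the spin dependence of the soft coupling is there. The amplitude in the background therefore has the form (2.4), (2.5), with the Thomson kernel

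$$
\mathcal T_j=Q_j^2\;\varepsilon_j\cdot e_j .
\tag{2.13}
$$

We must still integrate over the vacuum fluctuations of $\mathcal A$. This integral is Gaussian. It produces the zero-temperature infrared exponent, which we also divide out, and it shifts $\mathcal A$ in $F_1+F_2$ by a fixed field. A shift changes only the constant and linear terms of a quadratic polynomial. It therefore redefines $M_0$ and adds the one-loop term of [6, 8] to $S^{(1)}$, while $C$ is untouched.

Hence (2.11) with (2.13) is the complete temperature dependence of the QED soft factor at order $\delta^0$, to all orders in the coupling.

### 2.3 Soft Graviton Theorem

With gravity we use the multiple soft theorem of [4, 5]. It holds for tree amplitudes in a general gauge invariant and generally covariant theory, with hard particles of any spin. For $N$ soft photons and gravitons it states that the amplitude is

$$
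\Big[\prod_rS^{(0)}_r+\sum_r\Big(\prod_{t\ne r}S^{(0)}_t\Big)S^{(1)}_r+\sum_{r<r'}\Big(\prod_{t\ne r,r'}S^{(0)}_t\Big)C(k_r,k_{r'})\Big]M_0+O(\delta^{2-N}),
\tag{2.14}
$$

where $C(k,l)=\sum_j\mathcal N_j/(P_j\cdot(k+l)-i0)$. Summing over $N$ gives (2.4).

To state $\mathcal N_j$, we suppress the leg label on $P,q,m$ and abbreviate

$$
\begin{gathered}
A=P\cdot k,\quad B=P\cdot l,\quad X=P\cdot\varepsilon,\quad Y=P\cdot e,\\
s=k\cdot l,\quad \alpha=\varepsilon\cdot l,\quad\beta=e\cdot k,\quad w=\varepsilon\cdot e,\\
\mathcal P=\varepsilon_j\cdot e_j=w-\frac{X\beta}A-\frac{Y\alpha}B+\frac{sXY}{AB}.
\end{gathered}
$$

Superscripts denote the species of $k$ and of $l$, in that order. In four dimensions, eqs. (1.7)–(1.9) of [5] read

$$
\begin{aligned}
\mathcal N^{\gamma\gamma}&=-q^2\mathcal P-\frac{\kappa^2}{s}\Big[AB\,\mathcal P+\frac{m^2}2(sw-\alpha\beta)\Big],\\
\mathcal N^{g\gamma}&=\kappa q\Big[\frac{X^2\beta}A+\frac{2XY\alpha}B-\frac{sX^2Y}{AB}-Xw+\frac{\alpha(Y\alpha-X\beta-Bw)}s\Big],\\
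\mathcal N^{gg}&=\kappa^2\Big[\frac{2X^2Y\beta}A+\frac{2XY^2\alpha}B-\frac{sX^2Y^2}{AB}-2XYw\\
&\qquad\quad+\frac{(X\beta-Y\alpha)^2+w(A-B)(Y\alpha-X\beta)-w^2AB}s\Big].
\end{aligned}
\tag{2.15}
$$

The case $\mathcal N^{\gamma g}$ follows by exchanging the two quanta. Define

$$
\begin{aligned}
\mathcal T^{\gamma\gamma}&=q^2\mathcal P+\frac{\kappa^2}s\Big[AB\,\mathcal P+\frac{m^2}2(sw-\alpha\beta)\Big],&
\mathcal T^{\gamma g}&=-\kappa q\,\frac{B\,(e_j\cdot k)}s\,\mathcal P,\\
\mathcal T^{g\gamma}&=-\kappa q\,\frac{A\,(\varepsilon_j\cdot l)}s\,\mathcal P,&
\mathcal T^{gg}&=\kappa^2\,\frac{AB}s\,\mathcal P^2 .
\end{aligned}
\tag{2.16}
$$

At $A+B=0$ these are the low-energy Compton and photoproduction amplitudes, whose factorized form is known [21]. Expanding $\mathcal P$ gives $\mathcal N^{\gamma\gamma}=-\mathcal T^{\gamma\gamma}$ and

$$
\begin{aligned}
\mathcal N^{g\gamma}&=-\mathcal T^{g\gamma}+\kappa q\,\frac{A+B}s\Big[\frac{Y\alpha^2}B-w\alpha\Big],\\
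\mathcal N^{gg}&=-\mathcal T^{gg}+\kappa^2\,\frac{A+B}s\Big[\frac{X^2\beta^2}A+\frac{Y^2\alpha^2}B-w(Y\alpha+X\beta)\Big].
\end{aligned}
\tag{2.17}
$$

Divide by $A+B$ and sum over the legs. The terms proportional to $w$ in the brackets vanish by charge and momentum conservation, and what remains is (2.5). Each kernel in (2.16) has the required scale invariance.

Thus (2.11) holds with (2.16), to all orders in the occupation number, when the zero-temperature amplitudes are taken at tree level. In particular it gives the complete one-loop thermal correction at order $\delta^0$. Interactions among the soft quanta alone, including the self-gravity of the bath, begin at relative order $G\delta^2$ and do not affect it.

The angular integral has one divergence. As the angle $\theta$ between $\hat k$ and $\hat l$ tends to zero, $\mathcal T^{\gamma\gamma}$ and $\mathcal T^{gg}$ approach $-\kappa^2(p_j\cdot\hat k)^2/(1-\cos\theta)$ for $e=\varepsilon^*$. All other terms are $O(1/\theta)$ and integrable. At $\theta=0$ we have $x_j=1$, and (2.10) gives

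$$
\operatorname{Im}\mathcal B(z_j)=-\eta_j\pi\,n(\omega).
\tag{2.18}
$$

The real parts of $\mathcal B$ cancel between the legs by momentum conservation. With $P_{\rm out}$ the total outgoing momentum, we obtain

$$
\Delta=-4iG\,(P_{\rm out}\cdot k)\,n(\omega)\,\ln\frac2{\theta_0}\;S^{(0)}+\text{finite}.
\tag{2.19}
$$

This is $2n(\omega)$ times the familiar Coulomb phase of the soft quantum [6]. It is absent when $G=0$.

### 2.4 The Pole and the Logarithm

For $\omega\gg T$ one has $\mathcal B\simeq\pi^2T^2/(3x_j^2\omega^2)$, so the zero-temperature theorem is recovered. For $\omega\ll T$, the expansion $\mathcal B=-1/(2z)-\ln z+O(1)$ gives

$$
\Delta=i\pi T\sum_j\frac1{p_j\cdot k}\int_{\hat l}S^{(0)}(\hat l,e^*)\,\mathcal T_j
\;+\;\ln\frac\omega T\int_{\hat l}S^{(0)}(\hat l,e^*)\sum_j\frac{\mathcal T_j}{P_j\cdot\hat l}\;+\;O(1).
\tag{2.20}
$$

The first term is a pole in $\omega$. A thermal loop of subleading order in $\delta$ therefore changes the leading soft factor.

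To evaluate the second term, let $\mathcal D$ be the orbital part of the tree-level $S^{(1)}$:

$$
\mathcal D_\gamma=-\sum_jq_j\,\varepsilon_j\cdot\frac{\partial}{\partial P_j},\qquad
\mathcal D_g=-\kappa\sum_j(P_j\cdot\varepsilon)\,\varepsilon_j\cdot\frac{\partial}{\partial P_j}.
$$

Let $L$ be the Lorentz variation $Lv=\varepsilon(k\cdot v)-k(\varepsilon\cdot v)$, applied to $v=l,e,e^*$. Put $E=\varepsilon-k\alpha/s$. We will use

$$
\varepsilon_j\cdot\partial_P\frac YB=\frac{\mathcal P}B,\qquad
L\frac YB=-\frac{A\mathcal P}B,\qquad
\varepsilon_j\cdot\partial_PY=\varepsilon_j\cdot e,\qquad
LY=-A\,\varepsilon_j\cdot e .
$$

Together with the conservation laws these give

$$
\begin{aligned}
\textstyle\sum_j\mathcal T^{\gamma\gamma}/B&=-\mathcal D_\gamma S_\gamma+\kappa\,(E\cdot e^*)\,S_g,\\
\textstyle\sum_j\mathcal T^{\gamma g}/B&=-\mathcal D_\gamma S_g+\kappa\,(\beta^2/s)\,S^{(0)}_\gamma(k)-\kappa\,(E\cdot e)\,S_\gamma,\\
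\textstyle\sum_j\mathcal T^{g\gamma}/B&=-\mathcal D_gS_\gamma+\kappa\,(\alpha/s)\,LS_\gamma,\\
\textstyle\sum_j\mathcal T^{gg}/B&=-\mathcal D_gS_g+\kappa\,(\beta^2/s)\,S^{(0)}_g(k)+\kappa\,(\alpha/s)\,LS_g ,
\end{aligned}
\tag{2.21}
$$

where $S_\gamma$ and $S_g$ stand for the Weinberg factors at $(l,e)$. In the first line we expanded $E$, which is orthogonal to $l$, in the basis $e,e^*,l$. We also used that $(|Y|^2+m^2/2)/B$ is linear in $P$, by completeness.

Now multiply by $S^{(0)}(\hat l,e^*)$ and apply $\int_{\hat l}$. The two terms containing $E$ cancel in the sum over species and helicities. The terms containing $L$ become $\frac\kappa2\int_{\hat l}L\big[(\alpha/s)|S^{(0)}|^2\big]$, because $L\alpha=Ls=0$. This vanishes, since the integral over the sphere of a function of degree $-2$ in $l$ is Lorentz invariant. The boundary term at $\theta_0$ tends to zero. The second term of (2.20) is therefore

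$$
\ln\frac\omega T\;\big(-\mathcal D\,\Gamma+\Gamma'S^{(0)}\big).
\tag{2.22}
$$

A gauge change of the polarization sum adds a term $V\cdot\sum_jP_j$ to $\Gamma$ and $V\cdot k$ to $\Gamma'$, and leaves (2.22) unchanged. We may thus use covariant sums. With $R_{ij}=\sqrt{(P_i\cdot P_j)^2-m_i^2m_j^2}$, the standard angular integrals are

$$
\begin{aligned}
\Gamma&=\text{const}-\frac1{32\pi^2}\sum_{i\ne j}\frac{2q_iq_jP_i\cdot P_j+\kappa^2\big[2(P_i\cdot P_j)^2-m_i^2m_j^2\big]}{R_{ij}}\,\ln\frac{P_i\cdot P_j+R_{ij}}{P_i\cdot P_j-R_{ij}},\\
\Gamma'&=\frac{\kappa^2}{8\pi^2}\sum_j(P_j\cdot k)\ln\frac{m_j^2}{(P_j\cdot\hat k)^2}.
\end{aligned}
\tag{2.23}
$$

The quantum logarithms in eqs. (2.5) and (2.7) of [6] are precisely $\ln\omega\,(\mathcal D\Gamma-\Gamma'S^{(0)})$. The thermal term cancels them, for both photon and graviton emission, and replaces $\ln\omega$ by $\ln T$. The classical logarithm of [6] remains.

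## 3 Memory Effect at Finite Temperatures

Let $\hat\Phi(u)$ be the coefficient of $1/r$ in the canonically normalized free field at null infinity, contracted with the polarization. Here $u$ is the retarded time. Its mode expansion is [9]

$$
\hat\Phi(u)=\frac1{8\pi^2i}\int_0^\infty\! d\omega\,\big[a\,e^{-i\omega u}-a^\dagger e^{i\omega u}\big],
$$

where $a$ and $a^\dagger$ carry opposite helicities. The change of the field across the collision is the commutator $[\hat\Phi,\mathsf S]$. We accordingly define the waveform

$$
\Phi(u)=\frac1{8\pi^2i}\int_{-\infty}^\infty\! d\omega\;e^{-i\omega u}\,\frac{H_1(\omega\hat k)}{H_0}.
\tag{3.1}
$$

In QED this equals $\mathrm{Tr}(\rho[\hat\Phi,\mathsf S])/\mathrm{Tr}(\rho\mathsf S)$. In gravity the factor $e^{K'}$ has been removed as well. The Weinberg pole gives a step of height $\mathcal I_0=-\omega S^{(0)}/4\pi$, which is the usual memory.

A second representation of $\psi$ [19] can be written as

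$$
\mathcal B(z_j)=-\int_0^\infty\! dv\;e^{i\eta_j\omega v}\Big[\frac{\pi T}{x_j}\coth\frac{\pi Tv}{x_j}-\frac1v\Big].
$$

Substituting into (2.11) and (3.1), we obtain the thermal part of the waveform:

$$
\Phi_T(u)=-\frac i{4\pi}\sum_j\vartheta(\eta_ju)\int_{\hat l}S^{(0)}(\hat l,e^*)\,\frac{\mathcal T_j}{p_j\cdot\hat l}\,\Big[\frac{\pi T}{x_j}\coth\frac{\pi Tu}{x_j}-\frac1u\Big],
\tag{3.2}
$$

where $\vartheta$ is the step function. The total memory $\mathcal I=\Phi(\infty)-\Phi(-\infty)$ is

$$
\mathcal I=\mathcal I_0-\frac{iT}4\sum_j\frac1{p_j\cdot\hat k}\int_{\hat l}S^{(0)}(\hat l,e^*)\,\mathcal T_j .
\tag{3.3}
$$

### 3.1 Electromagnetic Memory Effect

In QED the on-shell part of the photon propagator has weight $n+\frac12$. Replacing $n$ by $\frac12$ in (2.10) gives $\ln z_j$ plus an $\omega$-independent constant. Vacuum fluctuations thus supply a term $+1/u$ in the bracket of (3.2). The full fluctuation-induced tail is then the hyperbolic cotangent alone, and it approaches its limit exponentially.

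The memory also has a simple form. The variation of $p_j\cdot\varepsilon/p_j\cdot k$ under a change $\delta p_j$ is $\delta p_j\cdot\varepsilon_j/p_j\cdot k$. Inserting (2.13) into (3.3), we see that $\mathcal I$ is the usual memory evaluated, to first order, at the momenta $p_j+\delta p_j$, where

$$
\delta p_j=\frac{iT\,q_j}{16\pi^2}\sum_iq_i\int d\Omega_{\hat l}\,\bigg[\frac{p_i}{p_i\cdot\hat l}-\frac{(p_i\cdot p_j)\,\hat l}{(p_i\cdot\hat l)(p_j\cdot\hat l)}\bigg].
\tag{3.4}
$$

Charge conservation was used in the polarization sum. The shifts are imaginary, do not depend on $k$, and obey $p_j\cdot\delta p_j=0$.

For slow particles, $x_j=1$ and $S^{(0)}(\hat l,e^*)=-e^*\cdot\sum_iq_i\mathbf v_i$ at leading order in the velocities. The angular integral gives $8\pi/3$. In terms of the Abraham–Lorentz times $\tau_j=Q_j^2/(6\pi m_j)$,

$$
\Delta=\frac\omega\pi\,S^{(0)}\sum_j\eta_j\tau_j\,\mathcal B(z_j),\qquad
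\mathcal I=\mathcal I_0\Big(1-iT\sum_j\tau_j\Big).
\tag{3.5}
$$

In particular, the correction to the pole does not vanish.

There is an independent check for a single deflected charge. Eqs. (3.5) and (2.18) predict $\Delta=-2i\omega\tau\,n(\omega)S^{(0)}$. In the dipole approximation, each mode has $\mathsf S=UDU$. Here $D$ is the displacement operator with $[a,D]=S^{(0)}D$, and $U=e^{i\sigma a^\dagger a}$ describes Thomson scattering before and after the collision, with phase shift $\sigma=-\omega\tau$. We have $\langle aD\rangle=(1+n)S^{(0)}\langle D\rangle$ and $\langle Da\rangle=nS^{(0)}\langle D\rangle$. To first order in $\sigma$,

$$
\frac{\langle[a,\mathsf S]\rangle}{\langle\mathsf S\rangle}=S^{(0)}\big[1+i\sigma(1+2n)\big],
$$

whose thermal part agrees with the prediction.

### 3.2 Gravitational Memory Effect

For gravitational radiation, (3.2) and (3.3) have two contributions. The photon bath acts through $\mathcal T^{g\gamma}$. It contributes when the scatterers are charged, is finite as $\theta_0\to0$, and is of relative order $Q^2T/m$. The graviton bath acts through $\mathcal T^{gg}$.

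We evaluate the latter for slow neutral particles of total mass $M$. In this limit

$$
\mathcal T_j=-\frac{\kappa^2m_j^2\,(\varepsilon\cdot e)^2}{1-\cos\theta},\qquad
S^{(0)}(\hat l,e^*)=-\kappa\sum_i\eta_im_i(\mathbf v_i\cdot e^*)^2 .
$$

By rotational symmetry about $\hat k$, the angular integral is proportional to $S^{(0)}(\hat k,\varepsilon)$. With $t=\sin^2(\theta/2)$, the coefficient is

$$
\int d\Omega\,\frac{\sum_e|\varepsilon\cdot e|^4}{1-\cos\theta}
=2\pi\int_{\theta_0^2/4}^1\!dt\,\frac{(1-t)^4+t^4}t
=4\pi\Big(\ln\frac2{\theta_0}-\frac{11}{12}\Big),
$$

up to terms that vanish with $\theta_0$. Using (2.18), we find

$$
\begin{gathered}
\Delta=4iGM\omega\,n(\omega)\Big(\ln\frac2{\theta_0}-\frac{11}{12}\Big)S^{(0)},\\
\mathcal I=\mathcal I_0\Big[1+4iGMT\Big(\ln\frac2{\theta_0}-\frac{11}{12}\Big)\Big].
\end{gathered}
\tag{3.6}
$$

The constant $11/12$ is familiar from the quadrupole tail integral [22].

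### 3.3 The Mean Radiated Field

The waveform (3.1), like the memory in [16], is a ratio of transition amplitudes. We now ask what survives in an expectation value.

Let $\mathsf S'$ refer to a second choice of hard momenta, and consider $\mathrm{Tr}(\rho\,\mathsf S'^\dagger[a,\mathsf S])$. In thermofield language, this places hard particles in the tilde sector too. Under complex conjugation and crossing, both $S^{(0)}$ and $C$ change sign. The symbol of $\mathsf S'^\dagger$ therefore contains $-F_0'$ and $-F_2'$.

Normal ordering the product introduces only vacuum contractions, which do not depend on $T$. The resulting symbol has the exponent $F_0-F_0'$. The calculation of section 2.1 then goes through with

$$
S^{(0)}(\hat l,e^*)\;\longrightarrow\;S^{(0)}(\hat l,e^*)-S'^{(0)}(\hat l,e^*)
\tag{3.7}
$$

in $K$, $K'$ and $\Delta$. So $\Delta$ is present in the interference of two different hard histories.

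For $\mathsf S'=\mathsf S$, the exponent and the quadratic terms cancel. The symbol is then at most linear in $\varphi$, and its average is independent of $T$. For sharp initial hard momenta, unitarity and $\mathrm{Tr}(\rho a)=0$ express the mean outgoing field as the sum of $\mathrm{Tr}(\rho\,\mathsf S^\dagger[a,\mathsf S])$ over hard final states.

The mean memory signal therefore has no temperature dependence through order $\delta^0$. In particular it cannot distinguish bosons from fermions in the way suggested in [16].

## 4 Ward Identity and Soft Theorems

Every kernel in (2.16) depends on the polarization only through $\varepsilon_j$ or $sw-\alpha\beta$. Both are unchanged by $\varepsilon\to\varepsilon+ck$. Thus $\Delta$ is gauge invariant leg by leg, and the derivations of charge conservation and of the equivalence principle from the soft factor [1] are unaffected.

The large gauge identity is sensitive to the order of limits. We discuss it in QED. For $\lambda,\omega\ll T$, the leading part of the radial integral (2.10) with the cutoff restored is

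$$
\int_\lambda^\infty\frac{2T\,d\ell}{\nu_j^2-\ell^2}=-\frac T{\nu_j}\ln\frac{\lambda+\nu_j}{\lambda-\nu_j}
\;\longrightarrow\;
\begin{cases}
-2T/\lambda, & \omega\ll\lambda,\\[2pt]
-i\eta_j\pi T/\nu_j, & \omega\gg\lambda .
\end{cases}
\tag{4.1}
$$

If $\omega\to0$ at fixed $\lambda$, no additional pole arises and the zero-temperature Ward identity holds. If $\lambda\to0$ first, the pole in (2.20) is present.

In the second case, let $N_A$ be the memory operator regarded as a one-form on the celestial sphere. Section 3.1 gives, to first order in $\delta p_j$,

$$
\frac{\mathrm{Tr}(\rho[N_A,\mathsf S])}{\mathrm{Tr}(\rho\,\mathsf S)}=-\frac1{4\pi}\,\partial_A\sum_jq_j\ln\big[-(p_j+\delta p_j)\cdot\hat k\big].
\tag{4.2}
$$

The memory is still a pure gradient. For a function $\xi$ on the sphere, define the soft charge and the usual extension of $\xi$ to timelike infinity [10]:

$$
Q_{\rm soft}[\xi]=\int d\Omega\;D^A\xi\,N_A,\qquad
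\xi_{\mathcal H}(p)=\frac1{4\pi}\int d\Omega\;\frac{m^2\,\xi(\hat k)}{(p\cdot\hat k)^2}.
$$

We integrate (4.2) by parts, and use $D^2\ln(-p\cdot\hat k)=m^2/(p\cdot\hat k)^2-1$ and $\sum_jq_j=0$. The result is

$$
\mathrm{Tr}\big(\rho\,[Q_{\rm soft}[\xi],\mathsf S]\big)=\sum_jq_j\,\xi_{\mathcal H}(p_j+\delta p_j)\;\mathrm{Tr}(\rho\,\mathsf S).
\tag{4.3}
$$

This holds for every smooth $\xi$, and no temperature-dependent gauge parameter is needed. The temperature enters only through the points at which the hard charges are evaluated. For constant $\xi$ the shifts drop out and (4.3) is charge conservation.

## 5 Conclusion

Through subleading order, the effect of a bath of radiation on the soft factors is the single universal term (2.11). It is exact in the coupling in QED, and it includes the full one-loop thermal correction in Einstein–Maxwell theory. It removes the quantum logarithm below the temperature and corrects the Weinberg pole linearly in $T$. The conflict between thermal loops and the soft limit anticipated in [16] is real, and eq. (4.1) displays it as a non-commutation of limits. The correction affects amplitudes and interference terms, but not the mean field.

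The result has three limitations. First, we have determined coefficients of the soft expansion and have not bounded the higher orders uniformly in $\lambda$. The amplitudes themselves are suppressed by $e^K$, with $K\simeq-2\Gamma T/\lambda$. In weakly coupled QED the range $\Gamma T\lesssim\lambda\ll\omega\ll T$ exhibits the new pole without a large suppression. Second, in gravity we have not treated higher loops that mix vacuum and thermal propagators. Third, for $T$ comparable to the masses the bath contains charged matter, and screening and collisions [14, 15] require a different analysis.

## References

1. S. Weinberg, Phys. Rev. 135 (1964) B1049; Phys. Rev. 140 (1965) B516.
2. F. E. Low, Phys. Rev. 110 (1958) 974.
3. F. Cachazo and A. Strominger, arXiv:1404.4091.
4. S. Chakrabarti, S. P. Kashyap, B. Sahoo, A. Sen and M. Verma, *Subleading soft theorem for multiple soft gravitons*, arXiv:1707.06803.
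5. S. Atul Bhatkar and B. Sahoo, *Subleading soft theorem for arbitrary number of external soft photons and gravitons*, arXiv:1809.01675.
6. B. Sahoo and A. Sen, *Classical and quantum results on logarithmic terms in the soft theorem in four dimensions*, arXiv:1808.03288.
7. H. Krishna and B. Sahoo, *Universality of loop corrected soft theorems in 4d*, arXiv:2308.16807.
8. T. Engel, *The LBK theorem to all orders*, arXiv:2304.11689; *Multiple soft-photon emission at next-to-leading power to all orders*, arXiv:2311.17612.
9. A. Strominger, arXiv:1703.05448; A. Strominger and A. Zhiboedov, arXiv:1411.5745.
10. M. Campiglia and A. Laddha, arXiv:1505.05346.
11. H. A. Weldon, hep-ph/9308243; hep-ph/9308249.
12. S. Gupta, D. Indumathi, P. Mathews and V. Ravindran, hep-ph/9507341.
13. W.-Y. Ai, S. A. R. Ellis and J. Pradler, *Soft gravitons, hard truths*, arXiv:2510.27690.
14. D. Blas, S. Gasparotto, H. Murayama, J. Schütte-Engel and J. Zosso, *Low-frequency gravitational bremsstrahlung and memory in a medium*, arXiv:2608.24994.
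15. B. Modrekiladze, *Effective field theory of gravity in relativistic media*, arXiv:2609.05639.
16. D. N. Solanki and S. Bhattacharjee, *Soft theorems and memory effects at finite temperatures*, arXiv:2308.02445.
17. G. Barton, Ann. Phys. 200 (1990) 271.
18. E. Laenen, G. Stavenga and C. D. White, arXiv:0811.2067.
19. *NIST Digital Library of Mathematical Functions*, §5.9(ii).
20. M. Luke and A. V. Manohar, Phys. Lett. B 286 (1992) 348.
21. S. Y. Choi, J. S. Shim and H. S. Song, Phys. Rev. D 51 (1995) 2751.
22. L. Blanchet and T. Damour, Phys. Rev. D 46 (1992) 4304.
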